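# Tidal Love Numbers of Neutron Stars Admixed with Collisionless Dark Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dark fermions in and around neutron stars are modeled as a second fluid when Love numbers are computed. Free or weakly coupled fermions, however, do not collide on the timescale of a binary tide. We derive their adiabatic tidal response from kinetic theory in full general relativity, for any nuclear equation of state, dark mass fraction and repulsive self-coupling. Every gravitoelectric Love number of even multipole order is strictly smaller than its two-fluid value, while those of odd order are unchanged. We give an exact formula for the deficit and bracket it by explicit integrals. With collisions, the quasi-static deformability lies in a half-disc whose diameter joins the two values. In the Newtonian limit, at least 6/11 of the two-fluid deformability always survives. For a dilute extended atmosphere we find the response in closed form: it is 53/66 of the fluid prediction for slow tides, and 14/33 of it for tides faster than the orbits precess.

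## I. Introduction

Binary inspirals are sensitive to matter that emits no light. Dark particles bound to a neutron star change its tidal deformability $\Lambda$, and with it the phase of the gravitational waves [1]. An extended dark atmosphere can raise $\Lambda$ by orders of magnitude [2]. Collier, Croon and Leane [3] built a general two-fluid framework for this effect and used it to constrain the mass, coupling and abundance of dark fermions. Later work has added any number of interacting fluids [4], agnostic dark equations of state [5], and relativistic oscillation modes [6].

These calculations all assume that the dark pressure stays isotropic under the tide. That requires collisions, which are absent at the benchmark $g=0$ of Ref. [3]. The equilibrium of a degenerate gas does not depend on collisions, but its response does.

The distinction is familiar in Newtonian stellar dynamics. Murali and Tremaine [7] found that scale-free stellar and fluid halos respond differently to adiabatic tides, and Mendes and Yang [8] estimated the deformability of collisionless clumps from that of boson stars. In relativity, the Vlasov equation has recently been used for the *magnetic* Love number of a black hole in a halo [9]. We know of no relativistic kinetic calculation of the electric Love numbers, which dominate the tidal phase, for an admixed star.

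Here we supply that calculation, with no expansion in compactness or dark fraction. The orbit average that we use is standard [7,10], and its tendency to lower a susceptibility goes back to Antonov (see Ref. [10]) and Mazur [11]. In relativity the particles also couple to the spatial metric, so the sign of their backreaction is not evident. We settle it by writing the gravitational action as a sum of squares.

Section II sets up the kinetic description, and Section III treats static perturbations. Section IV derives the Love numbers and their bounds. Section V applies them to dark atmospheres, and Section VI concludes.

## II. Equilibrium and Kinetic Equations

### A. The TOV Equations

We set $G_N=c=\hbar=1$ and write the background as

$$ds^2=-N^2dt^2+e^{2\lambda}dr^2+r^2d\Omega^2,\qquad N=e^\nu,\quad e^{-2\lambda}=1-2m/r .$$

A prime denotes $d/dr$ and a dot denotes $r\,d/dr$. With total density $\rho$ and total pressure $P$, the Tolman-Oppenheimer-Volkoff (TOV) equations are $P'=-(\rho+P)\nu'$ and

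$$x\equiv\dot\nu=e^{2\lambda}\left(\frac mr+4\pi r^2P\right),\qquad \dot\lambda=e^{2\lambda}\left(4\pi r^2\rho-\frac mr\right).$$

They imply

$$1+2x=e^{2\lambda}(1+8\pi r^2P),\tag{1}$$

$$\left[r(1+x)e^{\nu-\lambda}\right]'=e^{\nu+\lambda}(1+16\pi r^2P),\tag{2}$$

$$\dot x+e^{2\lambda}=1+2x-x^2+(1+x)\dot\lambda .\tag{3}$$

The star has mass $M$, finite outer radius $R$, a smooth center of positive density, and bounded $\rho,P\ge0$. Hence $x>0$ for $r>0$. The nuclear matter may be any barotrope, and density jumps are allowed.

### B. Fermions with Repulsive Self-Interactions

We use the model of Refs. [3,12]: spin-1/2 particles of mass $m_\chi$, which interact with nuclear matter only through gravity. A vector mediator gives a local mean field of strength $U=g^2/m_\phi^2\ge0$. In a static metric, a particle has energy

$$E=N(\varepsilon+Un),\qquad \varepsilon=\sqrt{m_\chi^2+|\mathbf p|^2},$$

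where $n$ is the dark number density. All states with $E<\mu$ are filled, and the mean field adds $Un^2/2$ to both $\rho$ and $P$. This reproduces the equation of state of Ref. [3], so the backgrounds are identical.

From now on $p$, $\varepsilon$ and $v=p/\varepsilon$ refer to the local Fermi surface, where $\varepsilon+Un=\mu/N$. The density of states and the Landau parameter are

$$D=p\,\varepsilon/\pi^2,\qquad F=UD .$$

### C. Response to a Slow Tide

Consider an even-parity tide with a real harmonic $Y$ of unit norm, $\ell\ge2$, and $L=\ell(\ell+1)$. We write the perturbed distribution function as

$$\delta f=-\delta(E-\mu)\,(\delta E-u),$$

so that $u$ measures the departure from local equilibrium. The linearized Boltzmann equation is

$$\partial_t(u-\delta E)+\mathcal Du=-\mathcal Cu .\tag{4}$$

Here $\mathcal D$ differentiates along unperturbed orbits and $\mathcal C$ describes collisions. In the inner product

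$$\langle u,u'\rangle=\int\frac{2\,d^3x\,d^3p}{(2\pi)^3}\,\delta(E-\mu)\,uu' ,$$

$\mathcal D$ is skew-adjoint, while $\mathcal C$ is self-adjoint and non-negative by the H-theorem.

The two-fluid model sets $u=0$. For $\mathcal C=0$ and a tide growing as $e^{\Gamma t}$, Eq. (4) gives instead $u=\Gamma(\Gamma+\mathcal D)^{-1}\delta E$. By the mean ergodic theorem, as $\Gamma\to0$,

$$u=\Pi\,\delta E,\tag{5}$$

where $\Pi$ is the orthogonal projection that averages along orbits. Currents and $g_{ti}$ are odd under time reversal and decouple in this limit. The static Einstein equations with Eq. (5) define the adiabatic collisionless Love numbers, just as they define the fluid ones with $u=0$.

We assume the generic situation in which almost every Fermi-surface orbit is a rosette that does not close. Let $\mathbf J$ be its angular momentum, $\tau_J$ its radial period, and $\langle\cdot\rangle_J$ the time average over that period. Let $c$ be the cosine of the angle between $\mathbf p$ and the radial direction.

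A rosette samples its plane uniformly in angle, and the average of $Y$ over a great circle is $P_\ell(0)Y(\hat{\mathbf J})$. For $\phi(r,c)$ even in $c$, it follows that

$$\Pi(\phi Y)=P_\ell(0)\,\langle\phi\rangle_J\,Y(\hat{\mathbf J}).$$

Using $J=rp\sqrt{1-c^2}$, $dr/dt=Nvc\,e^{-\lambda}$ and the Cauchy-Schwarz inequality,

$$\|\Pi(\phi Y)\|^2=\frac{P_\ell(0)^2}{2\pi^2}\int J\,dJ\,\tau_J\langle\phi\rangle_J^2\;\le\;P_\ell(0)^2\int r^2e^\lambda\frac DN\,\overline{\phi^2}\,dr=P_\ell(0)^2\|\phi Y\|^2 .\tag{6}$$

The bar averages over momentum directions, and distinct orbits with the same $J$ are summed. Note that $P_2(0)^2=1/4$, that $P_\ell(0)^2\le1/4$ for $\ell\ge2$, and that $P_\ell(0)=0$ for odd $\ell$.

## III. Static Perturbations of Admixed Stars

### A. The Action as a Sum of Squares

Since $\nu'>0$, we can label the level surfaces of $N$ by $r$, as in Israel's treatment of static spacetimes [13]. In this gauge $N$ is unperturbed, and so is the pressure of every barotrope. The angular gauge freedom brings the spatial metric $\gamma$ to the form

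$$\alpha^2dr^2+\sigma_{AB}\left(dx^A+\tfrac sr\nabla^AY\,dr\right)\left(dx^B+\tfrac sr\nabla^BY\,dr\right),$$

with $\alpha=e^{\lambda+bY}$ and $\sigma_{AB}=r^2e^{2zY}\Omega_{AB}$. The functions $b,z,s$ depend on $r$, and $\nabla$ acts on the unit sphere.

The spatial Einstein equations for fluids follow by varying $\gamma$ in

$$I=-\frac1{16\pi}\int N\sqrt\gamma\,(\mathcal R_\gamma+16\pi P)\,d^3x .$$

The Gauss-Codazzi decomposition gives, up to boundary terms,

$$-16\pi I=\int dr\oint\sqrt\sigma\left\{\alpha N(\mathcal R_\sigma+16\pi P)+\frac{N(\mathcal K^2/2-\Sigma^2)+2N'\mathcal K}{\alpha}\right\}.$$

Here $\mathcal K/\alpha$ and $\Sigma/\alpha$ are the trace and shear of the extrinsic curvature of the level surfaces. To the order needed,

$$\sqrt\sigma\,\mathcal R_\sigma=2+2LzY,\qquad \oint r^2\Sigma^2=\tfrac12L(L-2)s^2,$$

$$r\mathcal K=2+(2\dot z+Ls)Y-2sz|\nabla Y|^2 .$$

The quadratic part is $-16\pi I_2=\int e^{\nu-\lambda}\mathcal L\,dr$, with

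$$\begin{aligned}\mathcal L={}&e^{2\lambda}\left[b^2+2Lbz+8\pi r^2P(b+2z)^2\right]+(1+2x)(2z-b)^2\\&+2(1+x)(2z-b)(2\dot z+Ls)+\tfrac12(2\dot z+Ls)^2\\&-4L(1+x)sz-\tfrac12L(L-2)s^2 .\end{aligned}$$

By Eqs. (1) and (2), the $z^2$ and $z\dot z$ terms form the total derivative $[4r(1+x)e^{\nu-\lambda}z^2]'$. With $w=\dot z-(1+x)b$, the remaining terms are

$$\mathcal L=2w^2-2x^2b^2+2(L-2)e^{2\lambda}bz+Ls^2+2Lsw .$$

Varying $s$ gives $s=-w$. We now define

$$W=w+\frac{e^{2\lambda}z}{1+x},\qquad a=\frac{xz}{1+x}.\tag{7}$$

Equation (3) gives $[re^{\nu+\lambda}/(1+x)]'=e^{\nu+\lambda}(2x^2+e^{2\lambda})/(1+x)^2$, and hence

$$e^{\nu-\lambda}(w^2-2e^{2\lambda}bz)=e^{\nu-\lambda}(W^2+2e^{2\lambda}a^2)-\left[\frac{re^{\nu+\lambda}z^2}{1+x}\right]' .$$

Writing $X=(b,z)$ and dropping total derivatives, $16\pi I_2$ becomes

$$S(X,X)=\int_0^\infty e^{\nu-\lambda}\left[(L-2)\left(W^2+2e^{2\lambda}a^2\right)+2x^2b^2\right]dr .\tag{8}$$

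This is positive for every background and every $\ell\ge2$. The fields of finite action therefore form a Hilbert space with inner product $S$.

Finite action is also our boundary condition. It excludes a point multipole at the center and a growing tide at infinity. Compactly supported fields are dense: multiply $z$ by a cutoff in $\ln r$, and adjust $b$ so that $W$ is multiplied by the same cutoff. Thus no boundary terms arise at the center.

### B. The Two-Fluid Solution

The momentum conjugate to $z$ is $\mathcal P=(L-2)re^{\nu-\lambda}W$. The field equations of $S$ are

$$(L-2)(1+x)W=2x^2b,\qquad \left(re^{\nu-\lambda}W\right)'=e^{\nu+\lambda}\,\frac{W+2xa}{1+x}.\tag{9}$$

Let $X_0$ be their regular solution. In Regge-Wheeler gauge [1,14], this solution has

$$\delta\ln N=-HY,\qquad \delta\lambda=HY,\qquad \delta\ln\sigma_{AB}=2KY,\qquad (K-H)'=2\nu'H .$$

The function $y=rH'/H$ is the one integrated in Ref. [3]. A radial shift by $\xi=H/\nu'$, together with Eq. (3), gives

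$$z_0=K+\frac Hx,\qquad b_0=H+\xi'+\lambda'\xi,\qquad W_0=\frac{e^{2\lambda}(K-H)}{1+x}.\tag{10}$$

As a check, the Schwarzschild tide $H=r(r-2M)$, $K=r^2-2M^2$ gives $W_0=2Mr$ and solves Eq. (9) with $L=6$.

Near the center, $H\propto r^\ell$ and $K-H\propto r^{\ell+2}$ have the same sign, which we take positive. While $z$ and $W$ are positive, Eq. (9) makes $b$ positive and $\mathcal P$ increasing. Equation (7) then makes $z$, times a positive integrating factor, increasing. Neither $z$ nor $W$ can reach zero first, so

$$b_0>0,\qquad z_0>0\qquad\text{for all }r>0.\tag{11}$$

By Eq. (8), $X_0$ cannot decay at infinity. We may therefore normalize it by

$$H=r^\ell(1+\dots)+q\,r^{-\ell-1}(1+\dots),$$

where $q=2k_\ell R^{2\ell+1}$ defines the Love number $k_\ell$. For $\ell=2$, $q=3\Lambda M^5$.

### C. Coupling to the Fermi Surface

At fixed canonical momentum, the metric changes a particle's energy by $h[X]Y$, where

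$$h[X]=-Npv\left[c^2b+(1-c^2)z\right].\tag{12}$$

There is also a term proportional to $s$. It is odd in the radial momentum $p_r$, and its orbit average vanishes.

The excess particles $\delta(E-\mu)u$ have density $D\bar u/N$. The underlying Fermi sphere keeps $\varepsilon+Un=\mu/N$ fixed, so $\delta n=-F\,\delta n+D\bar u/N$. The mean field therefore contributes

$$NU\delta n=\frac{F}{1+F}\,\bar u\equiv\mathcal Fu$$

to $\delta E$. By Eq. (6), in the sector of multipole $\ell$,

$$0\le\Pi\mathcal F\Pi\le\theta\equiv P_\ell(0)^2\max_r\frac F{1+F}\le\frac14 .\tag{13}$$

With $\mathcal TX=\Pi(h[X]Y)$, Eq. (5) becomes

$$u=\mathcal TX+\Pi\mathcal F\Pi\,u .\tag{14}$$

The pressure of the Fermi sphere and mean field changes by $n(\delta\varepsilon+U\delta n)=0$. The only new spatial stress is thus the stress $t^{ij}$ of the excess particles. It has no $rA$ component, since $u$ is even in $p_r$, so $s=-w$ still holds.

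For a metric variation $\varphi$, this stress adds

$$-\tfrac12\int N\sqrt\gamma\,t^{ij}\delta\gamma_{ij}\,d^3x=\langle u,h[\varphi]Y\rangle$$

to the variation of $I$. The Einstein equations are therefore

$$S(X,\varphi)+8\pi\langle u,\mathcal T\varphi\rangle=0\tag{15}$$

for all compactly supported $\varphi$. The $tt$ and trace-free angular equations follow from the radial and angular Bianchi identities, because the source is conserved, $\nu'>0$ and $L>2$.

We also need a bound on $\mathcal T$. For any $\xi(r)$, Hamilton's equations and $(1+F)\varepsilon'=-\mu\nu'/N$ give

$$\frac{d(\xi p_r)}{dt}=Npv\left[c^2(\xi'+\lambda'\xi)+(1-c^2)\frac\xi r\right]-\frac{\mu\nu'\xi}{1+F}.\tag{16}$$

This can be added to $h$ without changing its orbit average. Choosing $\xi=rz/(1+x)$ and using Eq. (3), we may replace $-h$ by

$$a\left[\frac\mu{1+F}+Npv\left(1-\frac{2xc^2}{1+x}\right)\right]-\frac{Npv\,c^2W}{1+x}.$$

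The round bracket lies in $[-1,1]$, and $e^{2\lambda}\le(1+x)^2$ by Eq. (1). Applying Cauchy-Schwarz with Eqs. (6) and (8) gives $8\pi\|\mathcal TX\|^2\le\kappa\,S(X,X)$, where

$$\kappa=\frac{4\pi P_\ell(0)^2}{L-2}\max_r\;r^2D\left[\left(\frac{\mu}{N(1+F)}+pv\right)^2+2p^2v^2\right].\tag{17}$$

## IV. Tidal Love Numbers Beyond the Two-Fluid Model

### A. Love Number Computation

We label the two-fluid and collisionless results by "fl" and "cl". At a fixed external tide, $X=X_0+\delta X$ with $\delta X$ of finite action. Equation (15) gives $\delta X=-8\pi\mathcal T^*u$, and Eq. (14) becomes

$$\mathcal Bu=u_0,\qquad u_0=\mathcal TX_0,\qquad \mathcal B=1-\Pi\mathcal F\Pi+8\pi\mathcal T\mathcal T^* .\tag{18}$$

The operator $\mathcal B$ is self-adjoint and obeys $1-\theta\le\mathcal B\le1+\kappa$. Hence the collisionless solution exists and is unique.

Let $S_r$ be the action truncated at a radius $r>R$. Integrating the field equations by parts gives

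$$S_r(\delta X,X_0)+8\pi\langle u,u_0\rangle=\delta\mathcal P\,z_0,\qquad S_r(X_0,\delta X)=\mathcal P_0\,\delta z .$$

At large $r$ we have $z\simeq rH/M$, $b\simeq(rz)'$ and $\mathcal P\simeq2M^2b/r$. With $\delta q=q^{\rm cl}-q^{\rm fl}$, this means

$$z_0\simeq\frac{r^{\ell+1}}M,\qquad \mathcal P_0\simeq2(\ell+2)Mr^\ell,$$

$$\delta z\simeq\frac{\delta q}{Mr^{\ell}},\qquad \delta\mathcal P\simeq-\frac{2(\ell-1)M\,\delta q}{r^{\ell+1}} .$$

Subtracting the two identities gives $8\pi\langle u,u_0\rangle=-2(2\ell+1)\,\delta q$. Our main result is therefore

$$\boxed{\;q^{\rm fl}-q^{\rm cl}=\frac{4\pi}{2\ell+1}\,\langle u_0,\mathcal B^{-1}u_0\rangle\;}\tag{19}$$

For odd $\ell$, $u_0=0$. For even $\ell$, Eqs. (11) and (12) show that $h[X_0]<0$ on every orbit, so $u_0\ne0$. For any nonzero dark population,

$$k_\ell^{\rm cl}<k_\ell^{\rm fl}\quad(\ell\text{ even}),\qquad k_\ell^{\rm cl}=k_\ell^{\rm fl}\quad(\ell\text{ odd}).\tag{20}$$

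### B. Bounds on the Deformability

Using Eq. (16) with $\xi=H/\nu'$, we may replace $-h[X_0]$ by

$$h_*=\frac{\mu H}{1+F}+Npv\left[c^2H+(1-c^2)K\right].$$

For $\ell=2$, Eqs. (6) and (19) then give

$$\frac{\Delta}{1+\kappa}\le\Lambda^{\rm fl}-\Lambda^{\rm cl}\le\frac{\Delta}{1-\theta},\qquad \Delta=\frac1{30\pi M^5}\int J\,dJ\,\tau_J\langle h_*\rangle_J^2 .\tag{21}$$

Every quantity here comes from the two-fluid solution, so the output of existing codes is sufficient. Since $\kappa$ and $\theta$ vanish with the dark density, $\Delta$ is the exact leading correction for a dilute population.

The orbit integrals can be avoided by using

$$\Delta\le\frac{\pi}{15M^5}\int r^2e^\lambda\frac DN\,\overline{h_*^2}\,dr .\tag{22}$$

One radial integral thus gives a guaranteed lower bound on $\Lambda^{\rm cl}$.

### C. Finite Collision Rates

Now let the tide vary as $e^{-i\omega t}$. Suppose that $\omega$ and the collision rates are small compared with the orbital and precession frequencies, with an arbitrary ratio between them. At leading order, $u$ is again constant on orbits.

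A small temperature replaces $\delta(E-\mu)$ by the thermal weight. This preserves the positivity of $\mathcal B$ and the identity $8\pi\langle u,u_0\rangle=-2(2\ell+1)\delta q$. Projecting Eq. (4) changes Eq. (18) to

$$\left(\mathcal B+\frac i\omega\,\Pi\mathcal C\Pi\right)u=u_0 .$$

We apply the spectral theorem to the non-negative operator $\mathcal B^{-1/2}\Pi\mathcal C\Pi\mathcal B^{-1/2}$, with the vector $\mathcal B^{-1/2}u_0$. This gives a probability measure $\varsigma$ on rates $\Gamma\ge0$ such that

$$\Lambda(\omega)=\Lambda^{\rm cl}+(\Lambda^{\rm fl}-\Lambda^{\rm cl})\int\frac{\Gamma}{\Gamma-i\omega}\,d\varsigma(\Gamma).\tag{23}$$

For $\omega>0$, each Debye factor $\Gamma/(\Gamma-i\omega)$ lies on the upper semicircle over $[0,1]$. Whatever the scattering process, $\Lambda(\omega)$ therefore lies in the upper half-disc with diameter $[\Lambda^{\rm cl},\Lambda^{\rm fl}]$. In particular,

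$$\Lambda^{\rm cl}\le\mathrm{Re}\,\Lambda\le\Lambda^{\rm fl},\qquad 0\le\mathrm{Im}\,\Lambda\le\tfrac12(\Lambda^{\rm fl}-\Lambda^{\rm cl}).$$

The two-fluid value is the endpoint of fast collisions.

### D. A Universal Newtonian Limit

In Newtonian gravity we can bound the ratio independently of the star. Write $\delta\rho=-\mathcal A\,\delta\Phi$ and $V=r^2$. On $L^2(r^2dr)$, let $\mathcal G_\ell$ have the kernel $4\pi r_<^\ell/[(2\ell+1)r_>^{\ell+1}]$. Then

$$\delta\Phi=V+\mathcal G_2\mathcal A\,\delta\Phi,\qquad q=\frac{4\pi}5\langle V,\mathcal A\,\delta\Phi\rangle .$$

For fluids, $\mathcal A$ is multiplication by $A=-\rho'/\Phi'\ge0$, understood as a measure at density jumps. Its dark part is $A_\chi=m_\chi^2D/(1+F)$.

Without collisions, $\delta n=-\chi\,\delta E$, where Eq. (6) gives $\tfrac34D\le\chi\le D$ as operators. The dark part of $\mathcal A$ is $m_\chi^2\chi(1+U\chi)^{-1}$, which is operator monotone in $\chi$. Therefore

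$$\left(1-\frac1{4+3F}\right)A_\chi\le\mathcal A_\chi\le A_\chi,\qquad\text{and so}\qquad \tfrac34A\le\mathcal A\le A .\tag{24}$$

Integration by parts gives $\mathcal G_1A\Phi'=\Phi'$, and the kernels obey $\mathcal G_2\le\frac35\mathcal G_1$ pointwise. By the Schur test, the positive operator $A^{1/2}\mathcal G_2A^{1/2}$ has its spectrum in $[0,3/5]$.

The response $q$ increases with $\mathcal A$, since its variation is $\frac{4\pi}5\langle\delta\Phi,(\delta\mathcal A)\,\delta\Phi\rangle$. Replacing $A$ by $\frac34A$ multiplies the contribution of spectral value $t$ by $3(1-t)/(4-3t)$, which is smallest at $t=3/5$. Hence

$$\frac6{11}\le\frac{\Lambda^{\rm cl}}{\Lambda^{\rm fl}}<1\tag{25}$$

for every Newtonian admixed star, including a pure fermion star.

## V. Example Applications

### A. Extended Atmospheres

Take free fermions, and work to first order in their mass fraction $f_\chi$. Then let $R$ be large compared with $M$ and with the nuclear radius $R_N$. We write $\Lambda_{\rm atm}$ for the excess over the bare neutron star. Effects of the changed background are smaller than the terms below by powers of $M/R$ or $R_N/R$.

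In this limit $p^2=2m_\chi^2M(1/r-1/R)$ and $h_*=m_\chi r^2$. Integration gives

$$f_\chi M=\frac{m_\chi^4(2MR)^{3/2}}{12},\qquad 4\pi\int m_\chi^2D\,r^2dr=\frac32f_\chi R .$$

Every Fermi-surface orbit is an ellipse with semi-major axis $R/2$ and frequency $\Omega=(8M/R^3)^{1/2}$. The measure $J\,dJ\,\tau_J$ is uniform in the squared eccentricity $\eta\in[0,1]$. In units $R/2=1$, with true anomaly $\vartheta$, the Kepler averages are

$$\langle r^4\rangle=1+5\eta+\tfrac{15}8\eta^2,\qquad \langle r^2\rangle=1+\tfrac32\eta,\qquad \langle r^2\cos2\vartheta\rangle=\tfrac52\eta .$$

Integrating over $\eta$ gives $33/8$ for $\langle r^4\rangle$ and $13/4$ for $\langle r^2\rangle^2$. The fluid response is

$$\Lambda^{\rm fl}_{\rm atm}=\frac{4\pi}{15M^5}\int m_\chi^2D\,r^6dr=\frac{33}{1280}f_\chi\left(\frac RM\right)^5 .$$

Equation (21) removes the fraction $\frac14\cdot\frac{13/4}{33/8}=\frac{13}{66}$ of it, leaving

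$$\Lambda^{\rm cl}_{\rm atm}=\frac{53}{2560}f_\chi\left(\frac RM\right)^5=\frac{53}{66}\,\Lambda^{\rm fl}_{\rm atm}.\tag{26}$$

We can also follow this atmosphere beyond the adiabatic limit. By Eq. (4), a component of the tide seen along the orbit at frequencies $\pm\Omega_j$ responds with $\Omega_j^2/(\Omega_j^2-\omega^2)$ times its fluid value. For $\omega\ll\Omega$, the total weight $\langle r^4\rangle$ splits into three parts:

- A constant part, of weight $\frac14\langle r^2\rangle^2$, does not respond.
- A slow part, of weight $\frac34\langle r^2\cos2\vartheta\rangle^2=\frac{75}{16}\eta^2$, oscillates at twice the relativistic periapsis precession rate. That frequency is $\omega_p/(1-\eta)$, with $\omega_p=12M\Omega/R$.
- The remainder oscillates near nonzero multiples of $\Omega$ and responds fully.

We take $M/R\to0$ at fixed $y=\omega/\omega_p$, with $\mathrm{Im}\,y>0$, and then continue to real $y$. The result is

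$$\frac{\Lambda_{\rm atm}(\omega)}{\Lambda^{\rm fl}_{\rm atm}}=\frac{14}{33}+\frac{25}{22}\int_0^1\frac{\eta^2\,d\eta}{1-(1-\eta)^2y^2},$$

which integrates to

$$\frac{\Lambda_{\rm atm}(\omega)}{\Lambda^{\rm fl}_{\rm atm}}=\frac{14}{33}+\frac{25}{44}\,\frac{(1+y)^2\ln(1+y)-(1-y)^2\ln(1-y)-2y}{y^3}.\tag{27}$$

This equals $53/66$ at $y=0$ and tends to $14/33$ for $y\gg1$. The latter is below $6/11$ because the tide is no longer slow compared with the precession.

For $y>1$, Eq. (27) has the imaginary part $25\pi(y-1)^2/(44y^3)$, which peaks at $25\pi/297\simeq0.26$ when $y=3$. The atmosphere thus absorbs tidal energy without any collisions, through Landau damping. Resonant trapping may saturate this absorption in a slow inspiral [15], so we do not convert it into a phase shift.

### B. Benchmark Parameters

The benchmarks of Ref. [3] fall into two groups.

For $g=0$ the particles are exactly collisionless. For $g=10^{-5}$, $m_\chi=200$ MeV and $m_\phi=1$ keV, we have $F<0.6$ whenever $p\le m_\chi$. As an order-of-magnitude estimate, Pauli blocking limits the relaxation rate to $(g^2/4\pi)^2T/v^2$, up to a logarithm. This is about $10^{-3}\,\mathrm s^{-1}$ for $T=1$ keV and $v=0.3$, far below the tidal frequency. Both cases call for the kinetic result.

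For $g\gtrsim10^{-4}$ and $m_\chi=1$ GeV, we have $F\gg1$ except near the dark surface. Equation (24) then indicates that the fluid result is accurate even without collisions, because the mean field supplies the restoring force.

By Eq. (20), a slow-tide exclusion based on an upper limit on $\Lambda$ is not conservative if it uses the fluid value. Equations (21) and (22) give a conservative replacement. At fixed $M$ and $m_\chi$, a dilute atmosphere has $\Lambda_{\rm atm}\propto f_\chi^{13/3}$. The upper limit on $f_\chi$ therefore weakens by about 5% for slow tides, and by about 22% for $\omega_p\ll\omega\ll\Omega$.

For $m_\chi=100$ MeV, $f_\chi=1\%$ and $M=1.4M_\odot$, the formulas above give $R\simeq140$ km and $\omega_p/2\pi\simeq20$ Hz. The crossover in Eq. (27) then falls in the band of ground-based detectors. Two such atmospheres touch at a gravitational-wave frequency near 40 Hz, beyond which neither linear description applies.

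## VI. Summary and Conclusions

We have extended the Love number calculation for admixed neutron stars from two fluids to kinetic theory. In full general relativity, the adiabatic collisionless Love numbers are given by Eq. (19). They are strictly smaller than the fluid ones at every even multipole, and equal to them at every odd one. Equation (21) brackets the quadrupolar deficit using only the fluid solution, and Eq. (23) connects the two limits at finite collision rates.

For extended atmospheres the correction is of order unity, however dilute the dark matter is. Stars with identical density profiles can thus have different tidal responses, depending on whether their dark particles scatter.

Our results are for nonrotating stars in linear response. The constant $6/11$ is proved only in the Newtonian limit, and Eq. (27) holds only for dilute extended atmospheres. Evaluating Eq. (21) for particular nuclear models, and following the precession resonance through an inspiral, are the next steps toward updated observational limits.
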